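\documentclass[10pt,twocolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{On Capacity-Achieving Inputs of Complex AWGN Channels With a Nonlinear Delivered Power Constraint: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complex \textit{additive white Gaussian noise} (AWGN) channel is considered with an upper bound on the average input power and a lower bound on the delivered power, which is the mean of an even polynomial of the input amplitude. Varasteh, Rassouli and Clerckx proved that the second constraint does not reduce the capacity, and that the capacity is attained exactly when the Gaussian input is feasible. A proof of this theorem in a few lines is given, based on the nonnegativity of relative entropy. The same inequality yields a short proof of their companion result that, under an additional amplitude constraint, the optimal input is unique and has finitely many amplitudes. No special functions are used, and no information on the size of the Lagrange multipliers is needed. The optimality conditions are also recovered. The original assertion that the multipliers always exist and are unique is shown to fail for exceptional parameters, and the parameters for which it holds are characterized.
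\end{abstract}

\section{Introduction}\label{Sec_Intro}
In \textit{simultaneous wireless information and power transfer} (SWIPT), one signal carries a message and feeds an energy harvester. A practical harvester is nonlinear, so the power it delivers depends on moments of the signal beyond the second. This leads to capacity problems in which a higher moment is bounded from below.

Without such a constraint, the optimal inputs of the AWGN channel are classical. They are Gaussian under an average power constraint \cite{Shannon}. When the amplitude is also bounded, they have finitely many mass points in the real case \cite{Smith} and finitely many amplitudes in the complex case \cite{SBD}. Varasteh, Rassouli and Clerckx \cite{VRC} added a polynomial delivered power constraint. Their main result, \cite[Theorem 1]{VRC}, is that with unbounded amplitudes the capacity does not depend on the required power. Their Theorem 2 treats bounded amplitudes. Independently, Morsi \textit{et al.} proved finiteness of the support for another harvester model by Hermite expansions \cite{Morsi1}, and later treated complex inputs and several harvesters \cite{Morsi2}.

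The proofs in \cite{VRC} are carried out in polar coordinates, where the channel kernel contains the Bessel function $I_0$. The proof of the first theorem rests on a new upper bound for $I_0$, a numerical bound for the kernel, integrability estimates for the output entropy, and invertibility of the kernel transform \cite[Lemmas 5, 7, 9, 10 and 12]{VRC}. The proof of the second distinguishes four cases for the multipliers. It also uses confluent hypergeometric functions, Hardy's uncertainty principle, and the discreteness theorem of \cite{SBD}.

Other methods are available for related problems. Zero counting bounds the size of the support under amplitude and average power constraints \cite{DYPS}. Growth at infinity of the function in the optimality condition is exploited in \cite{CHK,FA}. The shortest argument of this type that we know, and the closest to ours, is that of Li \cite[Section II-C and Proposition 1]{Li}. It concerns the real channel with a quadratic penalty whose multiplier is less than $1/2$, so that the leading quadratic terms cannot cancel.

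This paper makes three contributions.
\begin{itemize}
\item First, we prove \cite[Theorem 1]{VRC} in full from Gibbs' inequality (Lemma \ref{L1}). We keep the time-sharing construction of \cite{VRC}, which is part of the statement, but work in the plane and need none of the estimates listed above.
\item Second, we give a short proof for bounded amplitudes. The smoothed log-likelihood ratio of the output against pure noise grows at most linearly. By Gibbs' inequality it also takes both signs. Hence it is not an even polynomial, and this excludes an infinite support whatever the multipliers are. The growth estimate is known, e.g., from \cite{Li}; the sign change is what removes the restriction on the multipliers. The proof covers every feasible pair of constraints, including the largest deliverable power.
\item Third, we show that the claim of unique multipliers in \cite[Theorem 2]{VRC} holds precisely where the capacity is differentiable in the two constraint levels. This is almost everywhere, but not everywhere.
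\end{itemize}

The remaining tools are classical. Meeting a moment constraint with a small, distant mass is the idea behind the anomalous maximum entropy problem in \cite[Section 12.3]{CT}. Our derivation of the optimality condition follows the usual proof of Kemperman's saddle point theorem \cite{Kemperman}, \cite[Chapter 4]{PW}. Placing a multiplier on the objective is due to John \cite{John}.

\textit{Organization}: Section \ref{Sec_Model} sets up the problem and Section \ref{Sec_Main} states the theorems. Sections \ref{Sec_Disc} and \ref{Sec_Conc} contain a discussion and conclusions. Two lemmas are proved in Appendix \ref{App_Lem}, and the theorems in Appendices \ref{App_T1} and \ref{App_T2}. Appendix \ref{App_Ex} gives two examples. The whole proof of the main theorem consists of Lemma \ref{L1} and Appendix \ref{App_T1}.

\textit{Notations}: Random variables are in boldface, and $F,G$ denote probability laws on $\mathbb{C}$. The unit mass at $x$ is $\delta_x$, and $\CN(0,P)$ is the circularly symmetric Gaussian law with second moment $P$. A law is circularly symmetric if it is invariant under rotations about $0$, i.e., if its phase is uniform and independent of its amplitude.

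\section{System Model, Problem Definition and Preliminaries}\label{Sec_Model}
The channel is $\pmb{y}=\pmb{x}+\pmb{n}$, where $\pmb{n}\sim\CN(0,2)$ is independent of $\pmb{x}$ and has density $\varphi(y)=\frac{1}{2\pi}e^{-|y|^2/2}$. The harvester is described by a positive function
\begin{align}\label{g}
g(r)=\sum_{i=0}^{d}\alpha_i r^{2i},\qquad d\geq 2,\quad \alpha_d>0.
\end{align}
The lower coefficients may have either sign. Write $I(F)=I(\pmb{x};\pmb{y})$ for $\pmb{x}\sim F$. Given $0<P_a<\infty$, $P_d\in\mathbb{R}$ and $0<r_p\leq\infty$, we call $F$ \textit{feasible} if
\begin{align}\label{cons}
\E[|\pmb{x}|^2]\leq P_a,\quad \E[g(|\pmb{x}|)]\geq P_d,\quad |\pmb{x}|\leq r_p\ \text{a.s.}
\end{align}
As in \cite{VRC}, the capacity is
\begin{align}\label{cap}
C(P_a,P_d,r_p)=\sup\{I(F):F\text{ feasible}\}.
\end{align}

For $F$ with a finite second moment, let $f_F(y)=\int\varphi(y-x)\,dF(x)$ be the output density, and put
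\begin{align}
h(x;F)&=-\E\big[\ln\big(2\pi f_F(x+\pmb{n})\big)\big],\label{h}\\
H(F)&=\int h(x;F)\,dF=-\int f_F\ln(2\pi f_F)\,dy.\label{H}
\end{align}
Jensen's inequality gives
\begin{align*}
0\leq-\ln(2\pi f_F(y))\leq\frac12\int|y-x|^2\,dF(x).
\end{align*}
Thus $h(\cdot;F)$ is integrable against every law with a finite second moment. The output and the noise have differential entropies $H(F)+\ln 2\pi$ and $1+\ln 2\pi$, so
\begin{align}\label{IH}
I(F)=H(F)-1.
\end{align}

\begin{rem}
If $F$ is circularly symmetric, then $h(x;F)=h(|x|;F)$, and $|\pmb{y}|$ has density $2\pi Rf_F(R)$ at $R\geq0$. Hence $h(r;F)$ and $H(F)$ coincide with the quantities so denoted in \cite{VRC}.
\end{rem}

\section{Main Results}\label{Sec_Main}
We begin with the main theorem of \cite{VRC}.

\begin{thm}\label{T1}
For every $P_d$,
\begin{align}\label{main}
C(P_a,P_d,\infty)=\ln\left(1+\frac{P_a}{2}\right).
\end{align}
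Let $P_G=\E[g(|\pmb{x}|)]$ for $\pmb{x}\sim\CN(0,P_a)$. If $P_d\leq P_G$, the supremum in (\ref{cap}) is attained by $\CN(0,P_a)$ and by no other input. If $P_d>P_G$, it is not attained, but feasible inputs that time-share between $\CN(0,P_a)$ and on-off keying (OOK) come arbitrarily close to it.
\end{thm}
\textit{Proof}: See Appendix \ref{App_T1}.

\begin{rem}
Explicitly, $P_G=\frac{2}{P_a}\int_0^\infty rg(r)e^{-r^2/P_a}dr$. The integral printed in \cite{VRC} has $2P_a$ in place of $P_a$. We follow the definition given there in words, as the power delivered by $\CN(0,P_a)$.
\end{rem}

Now fix $r_p<\infty$. Let $\D\subset\mathbb{R}^2$ be the set of pairs $(a,b)$ for which (\ref{cons}), with $(a,b)$ in place of $(P_a,P_d)$, can be satisfied. Write $C(a,b)$ for the corresponding supremum (\ref{cap}), with $C=-\infty$ outside $\D$. For a feasible circularly symmetric $F$, we call $\lambda,\mu\geq0$ \textit{multipliers} for $F$ if
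\begin{align}\label{KKT}
h(r;F)-\lambda r^2+\mu g(r)\leq H(F)-\lambda P_a+\mu P_d
\end{align}
for all $r\in[0,r_p]$, with equality on the support of $|\pmb{x}|$. These are the optimality conditions of \cite[Theorem 2]{VRC}.

\begin{thm}\label{T2}
Let $r_p<\infty$ and $(P_a,P_d)\in\D$.
\begin{enumerate}
\item[(a)] Exactly one input law $F^o$ attains the capacity. It is circularly symmetric, and its amplitude takes finitely many values.
\item[(b)] A feasible circularly symmetric law that has multipliers equals $F^o$. A pair $(\lambda,\mu)$ is a pair of multipliers for $F^o$ if and only if, for all $(a,b)\in\D$,
\begin{align}\nonumber
&C(a,b)-C(P_a,P_d)\\
&\qquad\leq\lambda(a-P_a)-\mu(b-P_d).\label{super}
\end{align}
\item[(c)] Multipliers for $F^o$ exist at every interior point of $\D$. There is exactly one pair if and only if $C$ is differentiable at $(P_a,P_d)$, which is the case at almost every point of $\D$.
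\end{enumerate}
\end{thm}
\textit{Proof}: See Appendix \ref{App_T2}.

\begin{rem}\label{Rem_mult}
In \cite[Theorem 2]{VRC}, existence and uniqueness of the multipliers are asserted without the qualifications in (c). This is the only part of that theorem we do not prove as printed, and it is false as printed. Appendix \ref{App_Ex} exhibits a boundary point of $\D$ with no multipliers and an interior point with infinitely many.
\end{rem}

\section{Discussion and Future Works}\label{Sec_Disc}
\begin{itemize}
\item Both theorems hold for every positive, even, real analytic $g$ on $\mathbb{R}$ with $g(r)/r^2\to\infty$, such as the function $I_0$ used in \cite{Morsi1}. An extension of this kind is suggested in \cite{VRC}. In Appendix \ref{App_T1}, replace the mixing weight $1/l$ by a fixed, arbitrarily small weight. In Appendix \ref{App_T2}, an infinite support would force equality in (\ref{point}) on all of $\mathbb{R}$, by analyticity. The left side is $O(r^2)$, so $\mu=0$, and Step 3 applies unchanged.
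\item Our argument does not bound the number of amplitudes. It would be interesting to know how the bounds of \cite{DYPS} and the asymptotics of \cite{Li} change under a delivered power constraint.
\end{itemize}

\section{Conclusions}\label{Sec_Conc}
Gibbs' inequality gives the converse, its case of equality, and the rate of time-sharing in the main theorem of \cite{VRC}. For bounded amplitudes it also gives uniqueness and the optimality conditions, as well as the sign change that rules out an infinite support.

\appendices

\section{Lemmas}\label{App_Lem}

\begin{lem}\label{L1}
Let $F$ and $G$ have finite second moments. Then
\begin{align}\label{gibbs}
H(G)\leq\int h(x;F)\,dG(x),
\end{align}
with equality if and only if $F=G$. Moreover, for $0<t<1$ and $F_t=(1-t)F+tG$,
\begin{align}
H(F_t)&\geq(1-t)H(F)+t\int h(x;F_t)\,dG(x)\label{mix}\\
&\geq(1-t)H(F)+tH(G),\label{conc}
\end{align}
and both inequalities are strict if $F\neq G$.
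\end{lem}
\textit{Proof}: The right side of (\ref{gibbs}) minus the left side is the relative entropy $\int f_G\ln(f_G/f_F)\,dy$. It is nonnegative, and zero exactly when $f_F=f_G$ a.e. The latter means $F=G$, because the characteristic function of $\pmb{n}$ has no zeros. Next, by (\ref{H}),
\begin{align*}
H(F_t)=(1-t)\int h(x;F_t)\,dF+t\int h(x;F_t)\,dG.
\end{align*}
Apply (\ref{gibbs}) to the first integral and then to the second.\qed

The next lemma is needed only for Theorem \ref{T2}.

\begin{lem}\label{L2}
Consider laws $F$ on the disc $|x|\leq r_p<\infty$.
\begin{enumerate}
\item[(i)] $h(x;F)$ is continuous in $x$. For fixed $x$, both $h(x;F)$ and $H(F)$ are continuous in $F$ under weak convergence.
\item[(ii)] If $F\neq\delta_0$ is circularly symmetric and $p$ is an even polynomial, then $h(r;F)=p(r)$ for only finitely many $r\in[0,r_p]$.
\end{enumerate}
\end{lem}
\textit{Proof}: The log-likelihood ratio
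\begin{align}\label{L}
L(y)=\ln\frac{f_F(y)}{\varphi(y)}=\ln\int e^{\mathrm{Re}\{\overline{x}y\}-|x|^2/2}\,dF(x)
\end{align}
satisfies, for every $F$ on the disc,
\begin{align}\label{lin}
|L(y)|\leq r_p|y|+r_p^2/2.
\end{align}

(i) The positive number $f_F(y)$ is continuous in $y$ and weakly continuous in $F$. Since $f_F=\varphi e^{L}$, the bound (\ref{lin}) lets us apply dominated convergence in (\ref{h}) and in the last integral of (\ref{H}).

(ii) Define
\begin{align}\label{psi}
\psi(x)=\E[L(x+\pmb{n})]=h(x;\delta_0)-h(x;F),
\end{align}
where $h(x;\delta_0)=1+|x|^2/2$. This function depends only on $|x|$. For real $r$,
\begin{align*}
\psi(r)=e^{-r^2/2}\int e^{r\,\mathrm{Re}\{y\}}L(y)\varphi(y)\,dy.
\end{align*}
By (\ref{lin}), the integral converges locally uniformly even for complex $r$, so $\psi$ is real analytic on $\mathbb{R}$.

Suppose that $h(r;F)=p(r)$ at infinitely many points of $[0,r_p]$. By the identity theorem, $\psi$ equals the even polynomial $1+r^2/2-p(r)$ on all of $\mathbb{R}$. By (\ref{lin}), $\psi(r)=O(r)$ as $r\to\infty$, so $\psi$ is constant. But (\ref{gibbs}), applied to $F$ and $\delta_0$ in both orders, gives
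\begin{align*}
\psi(0)&=H(\delta_0)-h(0;F)<0,\\
\int\psi\,dF&=\int h(x;\delta_0)\,dF-H(F)>0,
\end{align*}
a contradiction.\qed

\section{Proof of Theorem \ref{T1}}\label{App_T1}
Let $F_*=\CN(0,P_a)$ and $C_*=\ln(1+P_a/2)$. The output of $F_*$ is $\CN(0,P_a+2)$, so
\begin{align*}
h(x;F_*)=C_*+\frac{|x|^2+2}{P_a+2}.
\end{align*}
By (\ref{IH}) and (\ref{gibbs}), every $F$ with second moment at most $P_a$ satisfies
\begin{align}\label{upper}
I(F)\leq C_*,\quad\text{with equality iff }F=F_*.
\end{align}

For $l\geq2$, let $G_l$ be the OOK law with amplitude $l\sqrt{P_a}$ and uniform phase with probability $l^{-2}$, and with value $0$ otherwise. The time-shared input
\begin{align*}
F_l=(1-1/l)F_*+(1/l)G_l
\end{align*}
has second moment $P_a$. Since $g>0$, it delivers power at least $l^{-3}g(l\sqrt{P_a})$, which tends to infinity because $g$ has degree at least four. Thus $F_l$ is feasible for large $l$. By (\ref{conc}) and $I(G_l)\geq0$,
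\begin{align*}
I(F_l)\geq(1-1/l)\,C_*\longrightarrow C_*.
\end{align*}
With (\ref{upper}), this proves (\ref{main}) and the claim on time-sharing. By (\ref{upper}) again, the only possible maximizer is $F_*$, and $F_*$ is feasible if and only if $P_d\leq P_G$.\qed

\section{Proof of Theorem \ref{T2}}\label{App_T2}
\textit{1) Existence, uniqueness and symmetry:} The feasible laws form a nonempty, closed, convex subset of the weakly compact set of laws on the disc $|x|\leq r_p$. A maximizer $F^o$ exists by Lemma \ref{L2}(i), and it is unique by strictness in (\ref{conc}). Rotations preserve feasibility and $H$, so uniqueness makes $F^o$ circularly symmetric.

\textit{2) The optimality condition:} By (\ref{conc}), the function $C$ is concave, i.e., the set
\begin{align*}
S=\{(a,b,u)\in\D\times\mathbb{R}:u\leq C(a,b)\}
\end{align*}
is convex. Take a supporting plane of $S$ at its boundary point $(P_a,P_d,I(F^o))$. This gives $(\nu,\lambda,\mu)\neq0$ with
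\begin{align}\label{plane}
\nu\,(u-I(F^o))\leq\lambda(a-P_a)-\mu(b-P_d)\quad\text{on }S.
\end{align}
We stay in $S$ when $a$ increases or when $b$ or $u$ decreases, so $\nu,\lambda,\mu\geq0$. Put
\begin{align*}
c(r)=\lambda(r^2-P_a)-\mu(g(r)-P_d).
\end{align*}
Feasibility gives $\int c(|x|)\,dF^o\leq0$.

Fix $r\in[0,r_p]$ and let $F_t=(1-t)F^o+t\delta_r$. The average power, delivered power and rate of $F_t$ form a point of $S$. Hence (\ref{mix}) and (\ref{plane}) give
\begin{align*}
\nu t\,\big(h(r;F_t)-H(F^o)\big)&\leq\nu\,\big(H(F_t)-H(F^o)\big)\\
&\leq\int c(|x|)\,dF_t\leq t\,c(r).
\end{align*}
Divide by $t$ and let $t\downarrow0$. By Lemma \ref{L2}(i),
\begin{align}\label{point}
\nu\,\big(h(r;F^o)-H(F^o)\big)\leq c(r),\quad 0\leq r\leq r_p.
\end{align}
Under the amplitude law of $F^o$, the left side has mean zero and the right side has mean at most zero. Both sides are continuous, so equality holds in (\ref{point}) throughout the support of that law.

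\textit{3) Finiteness:} We may assume $F^o\neq\delta_0$. If $\nu>0$, then $h(r;F^o)$ equals the even polynomial $H(F^o)+c(r)/\nu$ on the support, which is therefore finite by Lemma \ref{L2}(ii). If $\nu=0$, then $(\lambda,\mu)\neq0$, so $c$ is a nonzero polynomial by (\ref{g}), and the support lies among its roots. This proves (a).

\textit{4) Multipliers:} Let $(\lambda,\mu)$ be multipliers for a feasible circularly symmetric $F$, and let $G$ be feasible for $(a,b)$. By (\ref{gibbs}) and (\ref{KKT}),
\begin{align*}
H(G)&\leq\int h(|x|;F)\,dG\\
&\leq H(F)+\lambda(a-P_a)-\mu(b-P_d).
\end{align*}
The case $(a,b)=(P_a,P_d)$ shows that $F=F^o$, and the general case then gives (\ref{super}). Conversely, (\ref{super}) gives (\ref{plane}) with $\nu=1$. Step 2 then shows that $\lambda,\mu\geq0$ and that (\ref{KKT}) holds for $F^o$, with equality on the support. This proves (b).

Condition (\ref{super}) says that $(\lambda,-\mu)$ is a supergradient of $C$ at $(P_a,P_d)$. Part (c) is therefore a consequence of the following standard facts \cite[Theorems 23.4, 25.1 and 25.5]{Rock}. Let a concave function on $\mathbb{R}^2$ be finite on $\D$ and $-\infty$ elsewhere. Then it has a supergradient at every interior point of $\D$. It has exactly one at a point of $\D$ if and only if it is differentiable there. It is differentiable almost everywhere in the interior of $\D$. Finally, the boundary of the convex set $\D$ has measure zero.\qed

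\section{Examples for Remark \ref{Rem_mult}}\label{App_Ex}
\textit{1) No multipliers:} Take $g(r)=1+(1-r^4)^2$, $r_p=P_a=1$ and $P_d=2$. Since $g(0)=2$ and $g<2$ on $(0,1]$, the only feasible law is $\delta_0$. For it, (\ref{KKT}) reads
\begin{align*}
r^2/2\leq\lambda(r^2-1)+\mu(2r^4-r^8),\quad0\leq r\leq1.
\end{align*}
At $r=0$ this forces $\lambda=0$. It then fails for small $r>0$, whatever $\mu$ is.

\textit{2) Infinitely many multipliers:} Take any $g$ as in (\ref{g}), and let $r_p<1$, $P_a=r_p^2$ and $P_d<\min_{[0,r_p]}g$. The law $\delta_0$ satisfies both power constraints strictly, so $(P_a,P_d)$ is interior to $\D$. Let $F$ be uniform on the circle $|x|=r_p$. It is feasible, and $H(F)=h(r_p;F)$.

By (\ref{L}), the second derivative of $L$ in the real direction is the conditional variance of $\mathrm{Re}\{\pmb{x}\}$ given $\pmb{y}=y$, which is at most $r_p^2$. Averaging over the noise shows that $r_p^2r^2/2-\psi(r)$ is convex on $\mathbb{R}$. It is also even, so it is nondecreasing for $r\geq0$. By (\ref{psi}),
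\begin{align*}
h(r;F)-\lambda r^2=1+(1/2-\lambda)r^2-\psi(r)
\end{align*}
is then nondecreasing for $r\geq0$ whenever $0\leq\lambda\leq(1-r_p^2)/2$. Each such $\lambda$, together with $\mu=0$, satisfies (\ref{KKT}) with equality at $r_p$.

\end{document}
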